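# A short proof of the Tracy–Widom formula for the multispecies ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom expressed the transition probabilities of the multispecies asymmetric simple exclusion process as a sum of $N!$ contour integrals. The hard part of their proof is to show that this sum is the identity kernel at time zero. We prove this without deforming a contour or computing a residue of a scattering factor. The sum satisfies both Kolmogorov equations, so its error at time zero commutes with the generator. By induction on $N$, the error has one-sided support. A short extremal argument shows that any kernel with these two properties is zero. We also check the braid relations by hand, so the proof is self-contained.

## 1. The theorem

Fix $N,M\ge1$, $0<p\le1$ and $q=1-p$. There are $N$ particles on distinct sites of $\mathbb Z$, each with a species in $\{1,\dots,M\}$. Each particle tries to jump one step right at rate $p$ and one step left at rate $q$. It moves if the target site is empty. If the target holds a particle of lower species, the two exchange places. Otherwise nothing happens.

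A state is a pair $(X,\pi)$. The positions $X$ lie in
$$W=\{X\in\mathbb Z^N: x_1<\dots<x_N\},$$
and the word $\pi\in\{1,\dots,M\}^N$ lists the species from left to right.

Let $s_i=(i\ \,i{+}1)\in S_N$. For a permutation $\sigma$ or a word $\pi$, we obtain $\sigma s_i$ or $\pi s_i$ by exchanging entries $i$ and $i+1$. Put
$$f(a,b)=p+qab-a,\qquad S(a,b)=-\frac{f(a,b)}{f(b,a)},\qquad \varepsilon(a)=\frac pa+qa-1,$$
$$A_\sigma(\xi)=\prod_{j<k,\ \sigma(j)>\sigma(k)}S(\xi_{\sigma(j)},\xi_{\sigma(k)}).$$
Let $\alpha_i(\pi)$ be $p$, $0$ or $q$ according as $\pi_i<\pi_{i+1}$, $\pi_i=\pi_{i+1}$ or $\pi_i>\pi_{i+1}$. Let $\beta_i(\pi)=\alpha_i(\pi s_i)$.

Fix $r>0$ with $r+qr^2<p$. This says exactly that $f$ has no zero on $\mathbb D^2$, where $\mathbb D=\{z\in\mathbb C:|z|\le r\}$. Let $\mathcal C_r$ be the positively oriented boundary of $\mathbb D$.

**Theorem** (Tracy–Widom [TW2]). *Fix an initial state $(Y,\nu)$.*

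**(a)** *There is a unique family of functions $h^\pi_\sigma(\xi)$ with $h^\pi_{\mathrm{id}}=\delta_{\pi\nu}$ such that, for all $\sigma,\pi,i$,*
$$h^\pi_{\sigma s_i}=h^\pi_\sigma+\big(1+S(\xi_{\sigma(i)},\xi_{\sigma(i+1)})\big)\big[\alpha_i(\pi)\,h^{\pi s_i}_\sigma-\beta_i(\pi)\,h^\pi_\sigma\big].\tag{1}$$

**(b)** *The probability of being in the state $(X,\pi)$ at time $t$ is*
$$\sum_{\sigma\in S_N}\frac1{(2\pi \mathrm i)^N}\int_{\mathcal C_r^N}h^\pi_\sigma(\xi)\,A_\sigma(\xi)\prod_{j=1}^N\xi_{\sigma(j)}^{x_j}\,\xi_j^{-y_j-1}\,e^{t\varepsilon(\xi_j)}\;d^N\xi.\tag{2}$$

## 2. Earlier proofs, and what is new

The difficulty is the initial condition. At $t=0$ the term $\sigma=\mathrm{id}$ already gives the right answer, but the other terms need not vanish individually. For example, take $M=1$, $X=(0,1,2)$ and $Y=(2,3,4)$. The terms $\sigma=(3,1,2)$ and $\sigma=(3,2,1)$ are then $q^2/p^4$ and $-q^2/p^4$.

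For one species, Schütz [S] treated the totally asymmetric case and the case $N=2$. I know of two approaches to the general case.

* **Residue cancellation.** Tracy and Widom proved the one-species formula in [TW1] and its erratum, and the theorem above in [TW2]. They group the permutations by the inversions involving $N$, change variables, take two rounds of residues, and cancel the resulting integrals in pairs. Several species require a further analysis of the poles of $h^\pi_\sigma$ and of its values when $\xi_i=\xi_j$. The braid relation needed for (a) is checked by computer. Later work on the ring [LSW] and the half-line [GGGMW] also obtains the initial condition from residue calculations.

* **Spectral theory.** Borodin, Corwin, Petrov and Sasamoto [BCPS] recover the one-species formula from their Plancherel theory for the $q$-Hahn system. For several species, de Gier, Mead and Wheeler [GMW] obtain an alternative integral formula as a limit of a coloured vertex model. They rely on the orthogonality theorem of Borodin and Wheeler [BW] for nonsymmetric spin Hall–Littlewood functions.

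Lee [L] studies explicit forms of the amplitudes in (2), and Kuan [K] treats $q$-exchangeable initial conditions.

**What is new** is the proof of the initial condition in Section 6, which to my knowledge has not appeared before. It replaces both the residue cancellations and the orthogonality theory by Lemma 3, an elementary fact about the generator. The only analytic property of the amplitudes it uses is that they are holomorphic on $\mathbb D^N$. The argument is the same for every $M$, and it includes $q=0$ and $p=q$.

The remaining ingredients are standard, and we prove them in full. Section 4 combines the Hecke algebra structure of exclusion processes [ADHR] with the usual passage from Hecke generators to the Yang–Baxter equation [J]. Section 5 is the coordinate Bethe ansatz with matrix amplitudes [Y]. We apply it to both the final and the initial positions, as is done for one species with the left and right eigenfunctions of [BCPS].

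We quote only three textbook facts: Cauchy's theorem, the Coxeter presentation of $S_N$, and the formula $e^{tL}$ for the transition kernel of a Markov chain with bounded jump rates and generator $L$.

## 3. Matrix notation

Let $V=(\mathbb C^M)^{\otimes N}$, with basis $|\pi\rangle$ indexed by words. Define $B$ on $\mathbb C^M\otimes\mathbb C^M$ by
$$B|kl\rangle=B|lk\rangle=p\,|kl\rangle+q\,|lk\rangle\qquad(k\le l),$$
and let $B_i$ be $B$ acting on the factors $i,i+1$ of $V$. Then $B_i^2=B_i$. For $h=\sum_\pi h^\pi|\pi\rangle$ we have
$$\big((B_i-1)h\big)^\pi=\alpha_i(\pi)\,h^{\pi s_i}-\beta_i(\pi)\,h^\pi.\tag{3}$$
Thus $B_i-1$ generates the exchanges of particles $i$ and $i+1$ while they are adjacent.

**The generator.** A *kernel* is a map $W\times W\to\operatorname{End}V$. Kernels are multiplied as matrices, and $I$ denotes the identity kernel. The second argument is the initial position.

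Let $c(Y)=\{i:y_{i+1}=y_i+1\}$. From $Y$ there are $N-|c(Y)|$ jumps to an empty site in each direction, with total rate $N-|c(Y)|$. Each $i\in c(Y)$ also contributes $B_i-1$ to the generator. So the generator is the kernel
$$L(Y+e_j,Y)=p,\qquad L(Y-e_j,Y)=q,\qquad L(Y,Y)=-N+\sum_{i\in c(Y)}B_i.\tag{4}$$
Here $e_j$ is the $j$th unit vector, only arguments in $W$ are allowed, and all other entries are zero. The transition kernel is $e^{tL}=\sum_n t^nL^n/n!$. Each row and column of $L$ has finitely many nonzero entries, so $LK$ and $KL$ are defined for every kernel $K$.

**The scattering matrix.** For $a,b\in\mathbb D$ put
$$\omega(a,b)=\frac{a-b}{f(a,b)},\qquad R_i(a,b)=-1-\omega(a,b)B_i,\qquad F_i(a,b)=p+qab-aB_i.$$
On the image of the idempotent $B_i$, the operators $R_i(a,b)$ and $F_i(a,b)$ act as the scalars $S(b,a)$ and $f(a,b)$. On its null space they act as $-1$ and $p+qab$. Checking on these two subspaces gives
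$$R_i(b,a)R_i(a,b)=1,\tag{5}$$
$$F_i(a,b)R_i(a,b)=R_i(a,b)F_i(a,b)=-F_i(b,a),\tag{6}$$
$$R_i(a,b)=S(b,a)\big[1+(1+S(a,b))(B_i-1)\big].\tag{7}$$

## 4. The amplitudes

Write $\xi_\sigma=(\xi_{\sigma(1)},\dots,\xi_{\sigma(N)})$, so that $(\xi_\tau)_\sigma=\xi_{\tau\sigma}$.

**Lemma 1.** *There are $\operatorname{End}V$-valued functions $\mathbf A_\sigma$, holomorphic on a neighbourhood of $\mathbb D^N$, with $\mathbf A_{\mathrm{id}}=1$ and*
$$\mathbf A_{\sigma s_i}(\xi)=R_i(\xi_{\sigma(i)},\xi_{\sigma(i+1)})\,\mathbf A_\sigma(\xi),\tag{8}$$
$$\mathbf A_{s_i\sigma}(\xi)=\mathbf A_\sigma(\xi_{s_i})\,R_i(\xi_i,\xi_{i+1}).\tag{9}$$

*Proof.* We first prove, for $N=3$, the Yang–Baxter equation
$$R_1(b,c)R_2(a,c)R_1(a,b)=R_2(a,b)R_1(a,c)R_2(b,c).\tag{10}$$
Put $u=\omega(a,b)$, $v=\omega(b,c)$ and $w=\omega(a,c)$. Since $B_i^2=B_i$, the right side minus the left side is $uvw\,Q+\kappa\,(B_1-B_2)$, where
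$$Q=B_1B_2B_1-B_2B_1B_2-pq(B_1-B_2),\qquad \kappa=u+v+uv-w+pq\,uvw.$$

*The operator $Q$ is zero.* Put $g_i=B_i-q$. Then $Q=g_1g_2g_1-g_2g_1g_2$, and
$$g_i|\pi\rangle=p\,|\pi s_i\rangle\quad\text{whenever }\pi_i\ge\pi_{i+1}.$$
Both triple products send a weakly decreasing word to $p^3$ times its reversal, so $Q$ annihilates such words. Idempotence gives $QB_1=(1-B_2)Q$ and $QB_2=(1-B_1)Q$, so $\ker Q$ is stable under $g_1$ and $g_2$. Every word arises from a weakly decreasing one by successively exchanging adjacent decreasing pairs. Since $p\ne0$, it follows that $Q=0$.

*The scalar $\kappa$ is zero.* We have
$$1+p\,\omega(a,b)=\frac{(p-qa)(1-b)}{f(a,b)},\qquad 1+q\,\omega(a,b)=\frac{(1-a)(p-qb)}{f(a,b)}.$$
Hence
$$0=(1+pu)(1+pv)(1+qw)-(1+qu)(1+qv)(1+pw)=(p-q)\,\kappa.$$
So $\kappa=0$ for $p\ne\frac12$, and also for $p=\frac12$ by continuity. This proves (10).

For general $N$, define maps of $\mathbb D^N\times\operatorname{End}V$ to itself by
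$$T_i(\xi,C)=\big(\xi_{s_i},\,R_i(\xi_i,\xi_{i+1})\,C\big).$$
They satisfy $T_i^2=1$ by (5), and $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ by (10). They commute when $|i-j|>1$, because they then involve disjoint variables and tensor factors. These are the defining relations of $S_N$, so the $T_i$ define a right action of $S_N$. It has the form
$$(\xi,C)\cdot\sigma=(\xi_\sigma,\mathbf A_\sigma(\xi)C),$$
where $\mathbf A_\sigma$ is a product of matrices $R_i$ and hence holomorphic. The action law reads $\mathbf A_{\tau\sigma}(\xi)=\mathbf A_\sigma(\xi_\tau)\mathbf A_\tau(\xi)$, of which (8) and (9) are special cases. ∎

**Proof of part (a).** The scalars $A_\sigma$ do not vanish on $\mathbb D^N$, and $A_{\sigma s_i}=S(\xi_{\sigma(i+1)},\xi_{\sigma(i)})A_\sigma$. By (3) and (7), recursion (1) therefore says exactly that the vectors $A_\sigma\sum_\pi h^\pi_\sigma|\pi\rangle$ obey recursion (8). So a solution is given by
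$$h^\pi_\sigma A_\sigma=\langle\pi|\mathbf A_\sigma|\nu\rangle.\tag{11}$$
It is unique because the $s_i$ generate $S_N$. ∎

## 5. The two Kolmogorov equations

Write $\xi^X=\prod_j\xi_j^{x_j}$ and $E(\xi)=\sum_j\varepsilon(\xi_j)$. Let $d\mu=\prod_j d\xi_j/(2\pi\mathrm i\,\xi_j)$ on $\mathcal C_r^N$. For all $X,Y\in\mathbb Z^N$ define
$$\Psi_X(\xi)=\sum_{\sigma\in S_N}\mathbf A_\sigma(\xi)\,\xi_\sigma^X,\qquad U_t(X,Y)=\int\Psi_X(\xi)\,\xi^{-Y}e^{tE(\xi)}\,d\mu.$$
By (11), expression (2) is $\langle\pi|U_t(X,Y)|\nu\rangle$. So part (b) asserts that $U_t=e^{tL}$ on $W\times W$.

**Lemma 2.** *As kernels on $W\times W$, we have $\partial_tU_t=LU_t=U_tL$.*

*Proof.* Write $U=U_t$. Differentiating in $t$ multiplies the integrand by $E(\xi)=E(\xi_\sigma)$. This factor can be absorbed into either $\xi_\sigma^X$ or $\xi^{-Y}$, so
$$\begin{aligned}\partial_tU(X,Y)&=\sum_j\big[p\,U(X-e_j,Y)+q\,U(X+e_j,Y)-U(X,Y)\big]\\&=\sum_j\big[p\,U(X,Y+e_j)+q\,U(X,Y-e_j)-U(X,Y)\big].\end{aligned}$$
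Take $X,Y\in W$ and compare with (4). Only the terms containing $B_i$ and those with an argument outside $W$ remain:
$$(\partial_tU-LU)(X,Y)=\sum_{i\in c(X)}\big[p\,U(X-e_{i+1},Y)+q\,U(X+e_i,Y)-B_iU(X,Y)\big],\tag{12}$$
$$(\partial_tU-UL)(X,Y)=\sum_{i\in c(Y)}\big[p\,U(X,Y+e_i)+q\,U(X,Y-e_{i+1})-U(X,Y)B_i\big].\tag{13}$$

For the $i$th bracket in (12), put $X'=X-e_{i+1}$, so that $x'_i=x'_{i+1}$. The bracket equals
$$\int\sum_\sigma F_i(\xi_{\sigma(i+1)},\xi_{\sigma(i)})\,\mathbf A_\sigma(\xi)\;\xi_\sigma^{X'}\,\xi^{-Y}e^{tE}\,d\mu.$$
The terms $\sigma$ and $\sigma s_i$ have the same monomial $\xi_\sigma^{X'}$, so they cancel by (8) and (6).

For the $i$th bracket in (13), put $Y'=Y+e_i$, so that $y'_i=y'_{i+1}$. The bracket equals
$$\int\Psi_X(\xi)\,F_i(\xi_i,\xi_{i+1})\;\xi^{-Y'}e^{tE}\,d\mu.$$
Replacing $\sigma$ by $s_i\sigma$ in the definition of $\Psi_X$ and using (9) gives $\Psi_X(\xi)=\Psi_X(\xi_{s_i})R_i(\xi_i,\xi_{i+1})$. Hence, by (6),
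$$\Psi_X(\xi)\,F_i(\xi_i,\xi_{i+1})=-\Psi_X(\xi_{s_i})\,F_i(\xi_{i+1},\xi_i).$$
So this factor is antisymmetric in $\xi_i,\xi_{i+1}$, while $\xi^{-Y'}e^{tE}d\mu$ is symmetric. The integral is zero. ∎

## 6. The initial condition

The next lemma is the new step. It rests on the fact that the leftmost particle always has room on its left.

**Lemma 3.** *Let $N\ge2$. Let $D$ be a kernel with $LD=DL$, and suppose that $D(X,Y)=0$ whenever $x_2>y_1$. Then $D=0$.*

*Proof.* The integer
$$m(X,Y)=2y_1-x_1-x_2$$
is positive wherever $D(X,Y)\ne0$. If $D\neq0$, choose $(X,Y)$ with $D(X,Y)\ne0$ and $m(X,Y)$ minimal. Put $Y^-=Y-e_1$, which lies in $W$. Then
$$\sum_{Z\in W}L(X,Z)\,D(Z,Y^-)=\sum_{Z\in W}D(X,Z)\,L(Z,Y^-).$$

On the left, $Z$ is at most one step from $X$. Thus $m(Z,Y^-)\le m(X,Y)-2+1$, and every term vanishes by minimality.

On the right, $Z$ is at most one step from $Y^-$, so either $Z=Y$ or $z_1<y_1$. In the second case $m(X,Z)<m(X,Y)$, and the term vanishes.

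What remains is $0=D(X,Y)L(Y,Y^-)=p\,D(X,Y)$, a contradiction. ∎

**Proof of part (b).** We show that $U_0=I$ by induction on $N$. For $N=1$ this is the identity $\int\xi^{x-y}d\mu=\delta_{xy}$. For $N\ge2$, split the sum
$$U_0(X,Y)=\sum_\sigma\int\mathbf A_\sigma(\xi)\,\xi_\sigma^X\,\xi^{-Y}\,d\mu$$
according to whether $\sigma(1)=1$. (Tracy and Widom begin with the analogous split at $\sigma(N)=N$.)

The permutations with $\sigma(1)=1$ form the subgroup generated by $s_2,\dots,s_{N-1}$. For these, (8) shows that $\mathbf A_\sigma$ is the identity on the first tensor factor, and is the $(N-1)$-particle amplitude in $\xi_2,\dots,\xi_N$ on the others. The $\xi_1$-integral gives $\delta_{x_1y_1}$. By the induction hypothesis, these terms sum to $I(X,Y)$.

Hence $D=U_0-I$ is the sum of the terms with $k:=\sigma^{-1}(1)\ge2$. In such a term the $\xi_1$-integral is
$$\frac1{2\pi\mathrm i}\int_{\mathcal C_r}\mathbf A_\sigma(\xi)\,\xi_1^{\,x_k-y_1-1}\,d\xi_1.$$
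If $x_2>y_1$, the exponent is nonnegative, and the integral vanishes by Cauchy's theorem. So $D(X,Y)=0$ whenever $x_2>y_1$. Lemma 2 at $t=0$ gives $LD=DL$. By Lemma 3, $D=0$, which completes the induction.

Finally, each $U_t(X,Y)$ is an entire function of $t$, and Lemma 2 gives $\partial_t^nU_t|_{t=0}=L^nU_0=L^n$. Therefore
$$U_t=\sum_{n\ge0}\frac{t^nL^n}{n!}=e^{tL}.\qquad∎$$

**Remark.** Sections 5 and 6 use neither the explicit form of $B$ nor the relation $p+q=1$. Take any complex $p\neq0$ and $q$, and any operator $B$ on $\mathbb C^M\otimes\mathbb C^M$. Define $L$ by (4), and for small $r$ put $R_i(a,b)=-F_i(a,b)^{-1}F_i(b,a)$. Then (5) and (6) hold automatically, so the same proof gives $U_t=e^{tL}$ whenever (10) holds. For $M=1$, equation (10) is trivial. This case includes the XXZ chain with arbitrary anisotropy $\Delta$, for which $p=q=1$ and $B=2\Delta$.

## References

[ADHR] F. C. Alcaraz, M. Droz, M. Henkel, V. Rittenberg, *Reaction-diffusion processes, critical dynamics, and quantum chains*, Ann. Phys. 230 (1994), 250–302.

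[BCPS] A. Borodin, I. Corwin, L. Petrov, T. Sasamoto, *Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz*, Comm. Math. Phys. 339 (2015), 1167–1245; arXiv:1407.8534.

[BW] A. Borodin, M. Wheeler, *Coloured stochastic vertex models and their spectral theory*, arXiv:1808.01866.

[GGGMW] A. Garbali, C. Gazi, J. de Gier, W. Mead, M. Wheeler, *On transition probabilities for the ASEP on the half-line*, arXiv:2611.12258.

[GMW] J. de Gier, W. Mead, M. Wheeler, *Transition probability and total crossing events in the multi-species asymmetric exclusion process*, arXiv:2109.14232.

[J] M. Jimbo, *A q-analogue of U(gl(N+1)), Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[K] J. Kuan, *Probability distributions of multi-species q-TAZRP and ASEP as double cosets of parabolic subgroups*, arXiv:1801.02313.

[L] E. Lee, *Exact formulas of the transition probabilities of the multi-species asymmetric simple exclusion process*, SIGMA 16 (2020), 139.

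[LSW] Z. Liu, A. Saenz, D. Wang, *Integral formulas of ASEP and q-TAZRP on a ring*, arXiv:1905.02987.

[S] G. M. Schütz, *Exact solution of the master equation for the asymmetric exclusion process*, J. Stat. Phys. 88 (1997), 427–445.

[TW1] C. A. Tracy, H. Widom, *Integral formulas for the asymmetric simple exclusion process*, Comm. Math. Phys. 279 (2008), 815–844; erratum, 304 (2011), 875–878.

[TW2] C. A. Tracy, H. Widom, *On the asymmetric simple exclusion process with multiple species*, J. Stat. Phys. 150 (2013), 457–470; arXiv:1105.4906.

[Y] C. N. Yang, *Some exact results for the many-body problem in one dimension with repulsive delta-function interaction*, Phys. Rev. Lett. 19 (1967), 1312–1315.
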